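\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\tg}{\theta_{\Gamma}}
\newcommand{\tm}{\theta_M}
\newcommand{\tb}{\bar\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Claim}[2]{\medskip\noindent\emph{Claim #1: #2}\par\noindent\emph{Proof:} }
\newcommand{\done}{\hfill$\bigtriangledown$}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{ep}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

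\begin{document}

\title{Singular contact reduction via groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zambon and Zhu reduced a contact manifold by the action of a contact groupoid $\Ga$ at a regular value $x$ of the moment map $J$, assuming that the isotropy group $\Ga_x$ acts freely and properly on $J^{-1}(x)$. We show that properness alone suffices, and that it cannot be dropped. At every $x$ the reduced space is then a Whitney stratified space with linear local models. Its strata are contact or locally conformal symplectic, except that they are Legendrian or Lagrangian where a stabilizer reverses the co-orientation.

The proof rests on a normal form for the action at any point with compact stabilizer. This in turn follows from a linearization theorem for compact subgroups of the isotropy groups of an arbitrary Lie groupoid. As applications we remove the slice hypothesis from Willett's stratification theorem, and we stratify the reduced spaces of non-proper symplectic groupoids.
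\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sjamaar and Lerman proved in 1991 \cite{SL} that the symplectic quotients by a compact group are stratified by symplectic manifolds, whether or not the action is free; see \cite{BL,LW} for proper actions. In contact geometry, Lerman and Willett \cite{LW} stratified the quotient of a proper group action at the value zero. Willett \cite{W} treated the other values, assuming that the coadjoint action has a convex slice invariant under dilations, and he suspected that a stratification theorem holds for all proper actions. Grabowska and Grabowski \cite{GG} developed the regular theory without co-orientability.

A more general scheme is due to Zambon and Zhu \cite{ZZ}, following Mikami and Weinstein \cite{MW}. There a contact groupoid $\Ga\rightrightarrows\Ga_0$ acts on a contact manifold $M$ with moment map $J:M\to\Ga_0$. Their main theorem \cite[Theorem 4.1]{ZZ} assumes that $x$ is a regular value of $J$ and that the isotropy group $\Ga_x$ acts freely and properly on $J^{-1}(x)$. It states that $M_x=J^{-1}(x)/\Ga_x$ is a contact manifold or a locally conformal symplectic (l.c.s.) manifold, according to the kind of leaf of the Jacobi manifold $\Ga_0$ that contains $x$.

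The closest singular result for groupoids that we know is due to Mol \cite{Mol}. He proved a normal form for actions of a \emph{symplectic} groupoid which is \emph{proper} at $x$, and stratified the reduced spaces of proper symplectic groupoids. Such a hypothesis is too strong for contact groupoids, since $\Ga_x$ is never compact when $x$ lies in a contact leaf. In our main result nothing is assumed about the groupoid.

\begin{quote}
{\bf Result I} (Theorem \ref{pw}): Let $x\in\Ga_0$ be any point such that $\Ga_x$ acts properly on $J^{-1}(x)$. Then $M_x$ is a Whitney stratified space, locally isomorphic to the reduction of a linear representation of a compact group. The strata whose stabilizers preserve the co-orientation are contact if $x$ lies in a contact leaf, and conformal l.c.s.\ if $x$ lies in a l.c.s.\ leaf. The other strata are Legendrian or Lagrangian, respectively.
\end{quote}

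The last kind of stratum does not occur if $\Ga$ has connected $\bt$-fibers, but it does occur in general (Example \ref{legendrian}). The one remaining hypothesis is needed: without it the reduced space can be the product of a vector space with an arbitrary closed subset of $\RR^n$ (Example \ref{cantor}). Result I has a global version, which extends \cite[Theorem 4.4]{ZZ} to non-free actions (Theorem \ref{global}). It also holds for certain subgroups of $\Ga_x$, and this confirms Willett's suspicion (Corollary \ref{willett}).

We deduce Result I from a normal form in the style of Marle \cite{Ma} and Guillemin--Sternberg \cite{GS}.

\begin{quote}
{\bf Result II} (Theorem \ref{nf}): At a point of $M$ with compact stabilizer $H$ there is a slice on which the moment map and the contact form are given by explicit formulas. These involve only $\Ga$, $H$ and a linear representation of $H$.
\end{quote}

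The same method removes the properness of the groupoid from the symplectic theory (Theorem \ref{sympl}).

The difficulty in proving Result II is that $H$ acts only on the singular set $J^{-1}(x)$, so at first there is no manifold on which to average. The following fact supplies one.

\begin{quote}
{\bf Result III} (Theorem \ref{lin}): In any Lie groupoid, every compact subgroup of an isotropy group extends to a group of local bisections, which acts linearly on a transversal to the orbit.
\end{quote}

For the full isotropy group of a proper groupoid this is Zung's linearization theorem \cite{Zu} (see also \cite{CS}), and the possibility of a partial linearization of non-proper groupoids is raised in \cite[Section 2]{Zu}. There is an infinitesimal counterpart for compact semisimple Levi factors, due to Monnier and Zung \cite{MZ}, and a counterpart for algebraic stacks, due to Alper, Hall and Rydh \cite{AHR}. Our proof applies Bochner's averaging \cite{Bo} in a Banach space of maps from the group to the groupoid.

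Section 2 fixes the terminology. Sections 3, 4 and 5 contain the proofs of Results III, II and I, in this order; Section 3 uses no contact geometry. Section 6 deals with Willett's reduction and with symplectic groupoids, and Section 7 contains the two examples mentioned above.

\section{Basic terminology}

\subsection{Contact groupoids and their actions}

We use the conventions of \cite{ZZ}. In a Lie groupoid $\Ga\rightrightarrows\Ga_0$ the product $gh$ is defined when $\bs(g)=\bt(h)$. Actions are from the right: $m\cdot g$ is defined when $J(m)=\bt(g)$, and $J(m\cdot g)=\bs(g)$. Manifolds are Hausdorff and second countable, except that the space of arrows $\Ga$ may be non-Hausdorff. Integrals over compact groups refer to the normalized Haar measure.

A \emph{contact groupoid} carries a contact form $\tg$ and a nowhere vanishing function $f$ with $f(gh)=f(g)f(h)$. An action $\Phi$ on a contact manifold $(M,\tm)$ is a \emph{contact groupoid action} if
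\begin{equation}\label{cga}
\Phi^*\tm=pr_\Ga^*f\cdot pr_M^*\tm+pr_\Ga^*\tg ,
\end{equation}
and the action of $\Ga$ on itself (with $J=\bs$) is required to be one. In particular the restriction of $\tg$ to $\Ga_x$ is left invariant. We allow $f$ to take negative values.

The base $\Ga_0$ inherits a Jacobi structure $(\Lambda_0,E_0)$. Let $\cO$ be the orbit through $x$; then $T_x\cO=\RR E_0+\operatorname{im}\sharp\Lambda_0$. The leaf through $x$ is l.c.s.\ if $E_0\in\operatorname{im}\sharp\Lambda_0$ at $x$, and contact otherwise.

Let $A_x$ be the kernel of $\bt_*$ at the unit $1_x$. For $a\in A_x$ and $m\in J^{-1}(x)$ write $a_M=0_m\cdot a\in T_mM$. We need the following facts from \cite[Remark 2.2, and Proposition 3.4 with its proof]{ZZ}. The map $(u(x),du_x)\mapsto X_{\bs^*u}(1_x)$ identifies $\RR\oplus T_x^*\Ga_0$ with $A_x$, and the Hamiltonian vector $X_{\bs^*u}$ acts on $M$ as $X_{J^*u}$. Thus for $a=(c,\eta)$ and $Y\in T_mM$,
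\begin{gather}
J_*a_M=\bs_*a=cE_0+\sharp\Lambda_0\eta,\quad \tm(a_M)=\tg(a)=c,\quad df(a)=\eta(E_0),\label{inf1}\\
d\tm(a_M,Y)=\eta(E_0)\,\tm(Y)-\eta(J_*Y).\label{inf2}
\end{gather}

If $u$ is a positive function on $\Ga_0$, the \emph{conformal change}
\[
(\tg,\ f,\ \tm)\longmapsto\Big(\bs^*u\cdot\tg,\ \ f\,\frac{\bs^*u}{\bt^*u},\ \ J^*u\cdot\tm\Big)
\]
preserves \eqref{cga}. If $u(x)=1$, it changes neither $\tg$ and $f$ on $\Ga_x$, nor $\tm$ and $d\tm$ on vectors in $\ker J_*$ at points of $J^{-1}(x)$.

\subsection{Admissible subgroups}

Let $\g=\{a\in A_x:\bs_*a=0\}$ be the Lie algebra of $\Ga_x$, and put
\[
\g^0=\{(0,\eta):\eta \text{ annihilates } T_x\cO\}.
\]
Counting dimensions, $\g^0$ is a hyperplane in $\g$. By \eqref{inf1} there are two possibilities (compare \cite[Lemma 4.2]{ZZ}). If $x$ lies in a contact leaf, then $\tg|_\g=0$ and $\g^0=\ker df|_\g$. If $x$ lies in a l.c.s.\ leaf, then $df|_\g=0$ and $\g^0=\ker\tg|_\g$.

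\begin{defi}
A Lie subgroup $G\subset\Ga_x$ is \emph{admissible} if its Lie algebra $\kk$ is $\g$ or $\g^0$. Its \emph{type} is given by the following table, which also names the four cases.
\[
\begin{array}{l|ll}
 & \kk=\g & \kk=\g^0\\ \hline
\text{contact leaf} & \text{(A) contact type} & \text{(D) l.c.s.\ type}\\
\text{l.c.s.\ leaf} & \text{(B) l.c.s.\ type} & \text{(C) contact type}
\end{array}
\]
\end{defi}

The main example is $G=\Ga_x$, which falls under (A) or (B). If $G$ has contact type, then $\tg$ pulls back to zero on $G$. If $G$ has l.c.s.\ type, then $df$ and $d\tg$ pull back to zero on $G$; for $d\tg$ use \eqref{inf2} with $M=\Ga$ and left invariance.

\begin{Lemma}\label{linalg}
Let $m\in J^{-1}(x)$ and $K=\ker J_*\subset T_mM$.
\begin{enumerate}
\item[i)] The elements $a\in\g^0$ with $a_M=0$ are exactly the $(0,\eta)$ such that $\eta$ annihilates $J_*(T_mM)$.
\item[ii)] The kernel of $d\tm|_K$ is $\{a_M: a\in\g,\ df(a)=0\}$.
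\end{enumerate}
\end{Lemma}

\begin{proof}
On $T_mM\oplus\RR$ consider the symplectic form
\[
\omega\big((Y,r),(Y',r')\big)=d\tm(Y,Y')+r\,\tm(Y')-r'\tm(Y).
\]
For $a=(c,\eta)\in A_x$ put $\hat a=(a_M,-df(a))$. By \eqref{inf1} and \eqref{inf2},
\[
\omega(\hat a,(Y,r))=-rc-\eta(J_*Y).
\]
So $\hat a=0$ iff $c=0$ and $\eta\circ J_*=0$. As $J_*(T_mM)\supset T_x\cO$, this gives i). The formula also shows that $K\oplus0$ and $\{\hat a:a\in A_x\}$ are $\omega$-orthogonals of each other. The kernel in ii) is therefore their intersection.
\end{proof}

\subsection{Stratified spaces}

Suppose that $G\subset\Ga_x$ acts on the closed set $Z=J^{-1}(x)$. A function on an open subset of $Z/G$ is \emph{smooth} if its pullback to $Z$ extends locally to smooth functions on $M$.

A Hausdorff, second countable space with a sheaf of smooth functions is \emph{Whitney stratified} if it has a locally finite partition into connected, locally closed manifolds with the following two properties. The closure of each stratum is a union of strata. Moreover the space is locally isomorphic to subsets of Euclidean spaces, with the restricted smooth functions, in which the strata satisfy Whitney's condition (b). Condition (b) does not depend on the chart \cite[Section 1.4]{Pf}.

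\section{Compact subgroups of isotropy groups}

In this section $\Ga$ is an arbitrary Lie groupoid. A \emph{transversal} at $x$ is a submanifold $T\ni x$ of $\Ga_0$ such that $T_xT\oplus T_x\cO=T_x\Ga_0$, small enough to be transverse to all orbits that it meets.

\begin{Thm}\label{lin}
Let $H$ be a compact subgroup of $\Ga_x$ and $T$ a transversal at $x$. Then there are an open neighborhood $U$ of $x$ in $T$, a right action of $H$ on $U$ fixing $x$, and a smooth map $\sigma:U\times H\to\Ga$, such that $\sigma(y,h)$ has target $y$ and source $y\cdot h$, and
\begin{equation}\label{cocycle}
\sigma(x,h)=h,\qquad \sigma(y,hk)=\sigma(y,h)\,\sigma(y\cdot h,k).
\end{equation}
One can take $U$ arbitrarily small, and equivariantly diffeomorphic to a ball in an orthogonal representation of $H$.
\end{Thm}

The idea is that $H$ acts on the set of \emph{all} maps $\gamma:H\to\Ga$ with $\bt\circ\gamma$ constant and $\gamma(e)$ a unit, by the rule
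\begin{equation}\label{translate}
(\gamma\cdot k)(h)=\gamma(k)^{-1}\gamma(kh).
\end{equation}
The inclusion of $H$ is a fixed point of this action. The map $\sigma$ amounts to an invariant submanifold through this fixed point which projects diffeomorphically to $U$.

\begin{proof}
Replace $\Ga$ by its restriction to $T$, which is a Lie groupoid, and take $T$ to be open in a vector space $T_0$, with $x=0$. The anchor now vanishes at $x$. Since $\bs$ has constant rank on $\bt^{-1}(x)$, it is locally constant there. Choose an open embedding $\kappa(y,b)$ of a neighborhood of $(x,0)$ in $T\times\RR^r$ into $\Ga$, with $\bt(\kappa(y,b))=y$ and $\kappa(y,0)=1_y$.

\Claim{1}{There is a smooth map $\sigma_0(y,h)\in\bt^{-1}(y)$, defined for $y$ near $x$ and all $h\in H$, with $\sigma_0(x,h)=h$ and $\sigma_0(y,e)=1_y$.}
For $h$ near a given element of $H$, a submersion chart for $\bt$ provides such a map; near $e$ we use the chart $\kappa$. Take two such local maps and a compact part of their common domain in $H$. There, for $y$ near $x$, they differ by right multiplication with $\kappa(\,\cdot\,,b(y,h))$, where $b$ is smooth and $b(x,h)=0$. Multiplying $b$ by a cutoff function of $h$ patches the two maps. Finitely many patchings, none of which changes the map near $e$, produce $\sigma_0$. \done

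\medskip
Put $\tau(y,h,b)=\sigma_0(y,h)\,\kappa(\bs(\sigma_0(y,h)),b)$. Let $C$ be the Banach space of continuous maps $a:H\to\RR^r$ with $a(e)=0$, and let $\cB=T_0\oplus C$. A small element $\zeta=(y,a)\in\cB$ determines a map
\[
\gamma_\zeta:H\to\bt^{-1}(y),\qquad \gamma_\zeta(h)=\tau(y,h,a(h)).
\]
The assignment $\zeta\mapsto\gamma_\zeta$ is injective, and $\gamma_0$ is the inclusion of $H$.

\Claim{2}{On a ball around $0\in\cB$ there are smooth maps $R_k$ to $\cB$, for $k\in H$, with $\gamma_{R_k\zeta}=\gamma_\zeta\cdot k$. Their derivatives of each order are bounded uniformly in $k$, and are continuous in $k$ when evaluated on fixed vectors. They fix $0$, map elements of $C$ to $C$, and satisfy $R_lR_k=R_{kl}$ near $0$.}
Write $y'=\bs(\tau(y,k,b))$. The arrow
\[
\sigma_0(y',h)^{-1}\,\tau(y,k,b)^{-1}\,\tau(y,kh,b')
\]
equals $1_x$ when $(y,b,b')=0$. Since $H$ is compact, for $(y,b,b')$ in a fixed ball and all $k,h$ it has the form $\kappa(\,\cdot\,,\psi(k,h,y,b,b'))$, with $\psi$ smooth. Define $R_k(y,a)=(y',a')$ by
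\[
y'=\bs\big(\tau(y,k,a(k))\big),\qquad a'(h)=\psi\big(k,h,y,a(k),a(kh)\big).
\]
Then $a'(e)=0$ and $\gamma_{R_k\zeta}=\gamma_\zeta\cdot k$. The map $R_k$ consists of evaluations and translations, which are linear of norm at most one, followed by substitution into fixed smooth functions of finitely many variables. This gives the smoothness and, on a smaller ball, the bounds. Continuity in $k$ holds because elements of $C$ are uniformly continuous. If $y=x$ then $y'=x$, because $\bs$ is locally constant on $\bt^{-1}(x)$. Finally $R_lR_k=R_{kl}$ because \eqref{translate} is a right action. \done

\Claim{3}{For $y$ near $x$ there is a map $\sigma(y,h)\in\bt^{-1}(y)$ satisfying \eqref{cocycle}, with $y\cdot h:=\bs(\sigma(y,h))$, all of whose $y$-derivatives exist and are continuous in $(y,h)$.}
Let $L_k:C\to C$ be the restriction of the derivative of $R_k$ at $0$. These operators are uniformly bounded, strongly continuous in $k$, and satisfy $L_lL_k=L_{kl}$ and $L_e=\mathrm{id}$. Let $\Pi:\cB\to C$ be the projection and define
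\[
\Xi(\zeta)=\int_H L_k^{-1}\,\Pi\,R_k(\zeta)\,dk\ \in C .
\]
By Claim 2 we may differentiate under the integral, so $\Xi$ is smooth near $0$. We have $\Xi(0)=0$, and the derivative of $\Xi$ at $0$ restricts to the identity on $C$. Since $L_k^{-1}=L_lL_{lk}^{-1}$, invariance of the Haar measure gives
\[
\Xi(R_l\zeta)=L_l\,\Xi(\zeta)\qquad\text{for small }\zeta\text{ and all }l\in H.
\]
By the implicit function theorem, the zeros of $\Xi$ near $0$ form the graph of a smooth map $y\mapsto a_y\in C$ with $a_x=0$. Put $\sigma(y,h)=\tau(y,h,a_y(h))$. For $y$ near $x$ and every $h$, the element $R_h(y,a_y)$ is again a small zero of $\Xi$, so it equals $(y\cdot h,a_{y\cdot h})$. By \eqref{translate} this says that $\sigma(y,h)^{-1}\sigma(y,hk)=\sigma(y\cdot h,k)$. \done

\Claim{4}{$\sigma$ is smooth.}
We use the smoothing argument of Bochner and Montgomery \cite{BM}. Let $\chi\ge0$ be a smooth function on $H$ with integral $1$, supported near $e$. For $g$ near $1_x$ put
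\[
\Theta(g)=\int_H\chi(k)\,\kappa^{-1}\big(g\,\sigma(\bs(g),k)\big)\,dk .
\]
This map is smooth by Claim 3. As the support of $\chi$ shrinks, its derivative at $1_x$ tends to that of $\kappa^{-1}$. So we may assume that $\Theta$ is a diffeomorphism near $1_x$. By \eqref{cocycle},
\[
\Theta(\sigma(y,h))=\int_H\chi(h^{-1}k)\,\kappa^{-1}(\sigma(y,k))\,dk ,
\]
which is smooth in $(y,h)$. Hence $\sigma$ is smooth on $U'\times O$, for neighborhoods $U'$ of $x$ and $O$ of $e$. By \eqref{cocycle} it is then smooth on $U'\times Ok$ for every $k\in H$, after shrinking $U'$ independently of $k$. \done

\medskip
Thus $y\cdot h$ is a smooth action of $H$ near its fixed point $x$. Bochner's linearization theorem \cite{Bo} provides the invariant balls $U$.
\end{proof}

\begin{remark}
If $x$ is a fixed point and $H=\Ga_x$, then $\sigma$ is a local diffeomorphism along $\{x\}\times H$. If moreover $\Ga$ is Hausdorff and proper, then $\sigma$ is an isomorphism onto $\Ga|_U$ for small $U$. This recovers \cite[Theorem 2.3]{Zu}.
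\end{remark}

\section{Normal form for contact groupoid actions}\label{s4}

Let $(\Ga,\tg,f)$ act on $(M,\tm)$ by a contact groupoid action. Fix $x\in\Ga_0$, an admissible subgroup $G\subset\Ga_x$, and a point $m\in J^{-1}(x)$ whose stabilizer $H$ in $G$ is compact. The character $\eps=f|_H$ takes values in $\{\pm1\}$. On the Lie algebra $\h$ of $H$ both $df$ and $\tg$ vanish, the latter by \eqref{inf1}. Hence $\h$ is the space described in Lemma \ref{linalg} i).

Let $K=\ker J_*\subset T_mM$ and $\kk_M=\{a_M:a\in\kk\}$. The group $H$ acts linearly on
\[
V=\begin{cases}(K\cap\ker\tm)/\kk_M&\text{in contact type,}\\ K/\kk_M&\text{in l.c.s.\ type.}\end{cases}
\]
We will see that $d\tm$ induces a symplectic form $\omega_V$ on $V$, with $h^*\omega_V=\eps(h)\omega_V$. Put $\lambda_V=\frac12\omega_V(v,dv)$ and
\[
(W,\theta_W)=\begin{cases}(\RR\oplus V,\ dz+\lambda_V)&\text{in contact type,}\\ (V,\ \lambda_V)&\text{in l.c.s.\ type,}\end{cases}
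\]
where $H$ acts on the coordinate $z$ through $\eps$. Define $\mu:W\to\h^*$ by
\[
\langle\mu,\xi\rangle=\theta_W(\xi_W)=\tfrac12\omega_V(v,v\cdot\xi).
\]
It is equivariant when $H$ acts on $\h^*$ by the coadjoint action multiplied by $\eps$.

Given $U$ and $\sigma$ as in Theorem \ref{lin}, the set $M_U=J^{-1}(U)$ is a submanifold, because $J$ is transverse to $U$ by \eqref{inf1}. The group $H$ acts on $M_U$ by $p\cdot h=p\cdot\sigma(J(p),h)$. This extends its action on $J^{-1}(x)$, and $J:M_U\to U$ is equivariant.

\begin{Thm}\label{nf}
After a conformal change with $u(x)=1$, there exist
\begin{itemize}
\item a transversal $U$ and a map $\sigma$ as in Theorem \ref{lin}, with $f(\sigma(y,h))=\eps(h)$,
\item a representation $N$ of $H$ and an equivariant identification of $U$ with a neighborhood of $0$ in $N\oplus\h^*$, sending $x$ to $0$,
\item a one-form $\alpha$ on $U$,
\end{itemize}
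which, like $u$, depend only on $\Ga$ and $H$, and have the following property. There is an $H$-equivariant embedding of a neighborhood $\Sigma$ of $0$ in $N\oplus W$ into $M_U$, sending $0$ to $m$, such that $T_mM_U=T_m\Sigma\oplus\kk_M$ and
\begin{equation}\label{model}
J(n,w)=(n,\mu(w)),\qquad \tm|_\Sigma=\theta_W-J^*\alpha .
\end{equation}
In case (D) the second equation holds up to the differential of a function.
\end{Thm}

When $G=\Ga_x$, the submanifold $\Sigma$ is complementary to the $\Ga$-orbit of $m$. So \eqref{model} and \eqref{cga} describe the contact form on a neighborhood of the whole orbit.

For the proof we need the equivariant Darboux theorem with a sign. We include the usual argument.

\begin{Lemma}\label{darboux}
Let $H$ act on a manifold $P$ fixing $m$, and let $\vartheta$ be a one-form with $h^*\vartheta=\eps(h)\vartheta$.
\begin{enumerate}
\item[i)] Suppose that $d\vartheta$ is symplectic at $m$, and let $V_1=T_mP$. There is an equivariant chart $V_1\to P$, defined near $0$ and tangent to the identity, in which $\vartheta=\lambda_{V_1}+d\varphi$, with $\varphi(0)=0$ and $h^*\varphi=\eps(h)\varphi$.
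\item[ii)] Suppose that $\vartheta$ is contact at $m$, with Reeb field $R$, and let $V_1=\ker\vartheta_m$. There is an equivariant chart $\RR\oplus V_1\to P$, defined near $0$ and with derivative $(z,v)\mapsto zR_m+v$ there, in which $\vartheta=dz+\lambda_{V_1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
i) Take a Bochner chart tangent to the identity, and apply Moser's argument to $d\vartheta$ and the constant form $(d\vartheta)_m$, using the radial primitive of their difference. The two-forms and this primitive all transform by $\eps$. Hence Moser's vector field is invariant, and it vanishes to second order at $0$. In the resulting chart $\vartheta-\lambda_{V_1}$ is closed, and its primitive vanishing at $0$ transforms by $\eps$.

ii) Apply i) to an invariant hypersurface tangent to $V_1$; here $d\varphi_0=0$. Send $(z,v)$ to the image of $v$ under the Reeb flow at time $z-\varphi(v)$. This map pulls $\vartheta$ back to $dz+\lambda_{V_1}$. It is equivariant because $h_*R=\eps(h)R$.
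\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
Take $U$ and $\sigma$ from Theorem \ref{lin}; we shrink $U$ whenever necessary. By \eqref{cocycle}, the function $u(y)=\int_H|f(\sigma(y,h))|\,dh$ satisfies $u(x)=1$ and
\[
|f(\sigma(y,h))|\,u(y\cdot h)=u(y).
\]
Extend it to a positive function on $\Ga_0$ and perform the conformal change. Then $f(\sigma(y,h))=\eps(h)$.

\Claim{1}{There are a one-form $\alpha$ on $U$ and a map $\nu:U\to\h^*$, independent of $M$, such that the form $\tb=\tm+J^*\alpha$ on $M_U$ satisfies}
Let us display the assertion and then verify it:
\begin{equation}\label{bar}
h^*\tb=\eps(h)\,\tb,\qquad \tb(\xi_M)=\langle\nu\circ J,\xi\rangle\qquad(h\in H,\ \xi\in\h).
\end{equation}
Let $\beta_h=\sigma(\,\cdot\,,h)^*\tg$. By \eqref{cga} we have $h^*\tm=\eps(h)\tm+J^*\beta_h$ on $M_U$. So for $\alpha=\int_H\eps(h)\beta_h\,dh$ we get $\tb=\int_H\eps(h)\,h^*\tm\,dh$, and this proves the first equation. Again by \eqref{cga}, the second holds with
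\[
\langle\nu(y),\xi\rangle=\tg\Big(\frac{d}{dt}\Big|_0\sigma(y,\exp t\xi)\Big)+\alpha(\xi_U(y)).
\]
\done

\Claim{2}{The map $\nu$ is equivariant, vanishes at $x$ and is a submersion there. The kernel $N$ of $d\nu_x$ equals $J_*(T_mM_U)$.}
We have $\nu(x)=0$ because $\tg|_\h=0$ and $x$ is fixed by $H$. Now apply Claim 1 to the action of $\Ga$ on itself, whose moment map $\bs$ is a surjective submersion. Equation \eqref{bar} shows that $\nu$ is equivariant, and Cartan's formula gives
\[
\iota_{\xi_\Ga}d\tb=-\bs^*d\langle\nu,\xi\rangle\qquad\text{on }\bs^{-1}(U).
\]
Write $\xi=(0,\eta)\in\g^0$ and evaluate at $1_x$. Since $\bs_*\xi=0$, equation \eqref{inf2} shows that the left side is $-\eta\circ\bs_*$. Hence $d\langle\nu,\xi\rangle_x=\eta|_{T_xU}$. Restriction to $T_xU$ is an isomorphism $\g^0\cong T_x^*U$, and $J_*(T_mM)=T_x\cO\oplus J_*(T_mM_U)$. By Lemma \ref{linalg} i), this isomorphism maps $\h$ onto the annihilator of $J_*(T_mM_U)$. \done

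\medskip
Composing a Bochner chart with an invariant projection onto $N$ gives an equivariant map $\nu_N:U\to N$. We use $(\nu_N,\nu)$ to identify $U$ with a neighborhood of $0$ in $N\oplus\h^*$.

Let $Q=\{a_M:a\in\g^0\}\subset T_mM_U$. By Lemma \ref{linalg} ii), it is the intersection of $\ker\tm$ with the kernel of $d\tm|_K$. So $Q$ is $H$-invariant and isotropic.

\Claim{3}{The $d\tb$-orthogonal of $Q$ in $T_mM_U$ is $K$. If the leaf is l.c.s., then $\tb$ is contact at $m$, with Reeb vector $b_M$ for some $b\in\g\setminus\g^0$. If the leaf is contact, then $d\tb$ is symplectic at $m$, and $\iota_{b_M}d\tb=\tb$ at $m$ for some $b\in\g\setminus\g^0$.}
Contracting $\tb$ or $d\tb$ with a vector in $K$ gives the same result as for $\tm$ or $d\tm$. For $a=(0,\eta)\in\g^0$, equation \eqref{inf2} therefore gives $d\tb(a_M,Y)=-\eta(J_*Y)$. As $\g^0\cong T_x^*U$, the orthogonal of $Q$ is $K$. By Lemma \ref{linalg} i) it also follows that the kernel of $d\tb$ on $T_mM_U$ meets $Q$ trivially. This kernel lies in $K$, hence in the kernel of $d\tm|_K$.

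For a l.c.s.\ leaf, choose $b=(1,\eta)\in\g$. Adding an element of $\g^0$, we arrange that $\eta|_{T_xU}=0$. Then $\tb(b_M)=1$, and $\iota_{b_M}d\tb=0$ by \eqref{inf2}. The kernel of $d\tm|_K$ is $\RR b_M\oplus Q$, so the kernel of $d\tb$ is $\RR b_M$.

For a contact leaf, the kernel of $d\tm|_K$ is $Q$, so $d\tb$ is non-degenerate. Choose $b=(0,\eta)\in\g$ with $\eta(E_0)=1$. Adding an element of $\g^0$, we arrange that $\eta|_{T_xU}=-\alpha_x$. Then \eqref{inf2} gives $\iota_{b_M}d\tb=\tm+J^*\alpha=\tb$. \done

\Claim{4}{The embedding of $\Sigma$ exists.}
In cases (B), (C) and (D) let $P=M_U$. In case (A) we have $b_M\notin Q$: otherwise $b$ would differ from an element of $\g^0$ by an element of $\h\subset\g^0$. Moreover $b_M$ is fixed by $H$, because $\tb$ and $d\tb$ both transform by $\eps$. So in case (A) we can choose an invariant hypersurface $P\subset M_U$ through $m$ with $T_mP\supset Q$ and $b_M\notin T_mP$. It is transverse to the Liouville vector $b_M$, so $\tb|_P$ is contact at $m$.

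Apply Lemma \ref{darboux} to $\tb|_P$, using i) in case (D) and ii) in the other cases. In all cases $Q$ is an invariant isotropic subspace of $V_1$. The complex structure $I$ on $V_1$ obtained by polar decomposition from an invariant inner product commutes with each $h\in H$ up to the sign $\eps(h)$. Hence $Q'=IQ$ is an invariant isotropic subspace dual to $Q$. Let $V'$ be the symplectic orthogonal of $Q\oplus Q'$ in $V_1$. Claim 3 gives $T_mM_U=K\oplus Q'$, as well as the following table.
\[
\begin{array}{c|c|c}
 & K & \kk_M\\ \hline
\text{(A)} & \RR b_M\oplus\RR\partial_z\oplus Q\oplus V' & \RR b_M\oplus Q\\
\text{(B)} & \RR\partial_z\oplus Q\oplus V' & \RR\partial_z\oplus Q\\
\text{(C)} & \RR\partial_z\oplus Q\oplus V' & Q\\
\text{(D)} & Q\oplus V' & Q
\end{array}
\]
In case (A) also $\tm(b_M)=0$. So in each case $V'$ is identified with $V$, and $\omega_V$ is symplectic.

In the Darboux chart, let $\Sigma$ be a small ball in the linear subspace $Q'\oplus W$. Thus $\Sigma$ contains the $z$-direction in cases (A) and (C), and lies in $\{z=0\}$ in case (B). By the table, $T_m\Sigma$ is complementary to $\kk_M$. Since $Q'$ is isotropic and orthogonal to $V'$, the form $\tb|_\Sigma$ is the pullback of $\theta_W$ under the projection $w:\Sigma\to W$. In case (D) there is an additional term $d\varphi$, which vanishes on each $\xi_M$. Now \eqref{bar} gives $\nu\circ J=\mu\circ w$ on $\Sigma$.

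Finally, $J_*$ vanishes on $W\subset K$, and by Claim 2 it maps $Q'$ isomorphically onto $N$. So $n=\nu_N\circ J$ and $w$ are equivariant coordinates on $\Sigma$ near $m$. In these coordinates \eqref{model} holds. \done
\end{proof}

\section{Reductions}

\subsection{Point-wise reduction}

Write $Z=J^{-1}(x)$. For a subgroup $H\subset G$, let $Z_{(H)}$ be the set of points of $Z$ whose stabilizer in $G$ is conjugate to $H$. Put $G_+=\{g\in G:f(g)>0\}$. As in \cite{ZZ}, a nowhere vanishing function $F$ is \emph{$f$-multiplicative} if $F(p\cdot g)=F(p)f(g)$.

\begin{Thm}\label{pw}
Let $(\Ga,\tg,f)$ act on $(M,\tm)$ by a contact groupoid action, and let $x$ be any point of $\Ga_0$. Let $G$ be $\Ga_x$, or any other admissible subgroup, and suppose that $G$ acts properly on $Z$.
\begin{enumerate}
\item The connected components of the sets $Z_{(H)}/G$ make $Z/G$ into a Whitney stratified space. Near the class of a point $m$ with stabilizer $H$, it is isomorphic to a neighborhood of the origin in $\mu^{-1}(0)/H$, with $\mu:W\to\h^*$ as in Section \ref{s4}. The preimage $\tilde S\subset Z$ of each stratum $S$ is a submanifold of $M$.
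\item If $f(H)=\{1\}$, then a stratum $S\subset Z_{(H)}/G$ has a contact structure or a conformal l.c.s.\ structure, according to the type of $G$. Locally on $S$, a representative is induced by the restriction to $\tilde S$ of
\[
-F^{-1}\tm,\qquad\text{respectively}\qquad(-F^{-1}d\tm,\,-F^{-1}dF),
\]
where $F$ is any $f$-multiplicative function. If $G=G_+$, then all strata are of this kind, and $F$ exists on all of $\tilde S$.
\item If $f(H)=\{\pm1\}$, then $\tm$, respectively $d\tm$, pulls back to zero on $\tilde S$. Locally $S$ is the image of a Legendrian, respectively Lagrangian, submanifold of a stratum of $Z/G_+$.
\end{enumerate}
\end{Thm}

\begin{proof}
By properness $Z/G$ is Hausdorff and all stabilizers are compact. Fix $m\in Z$ with stabilizer $H$, and take $\Sigma$ from Theorem \ref{nf}, a small invariant ball. By \eqref{model},
\[
Z_0:=\Sigma\cap Z=\Sigma\cap\big(\{0\}\times\mu^{-1}(0)\big).
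\]
We write $W^H$ for the space of $H$-fixed vectors, and also for its part in $\Sigma$.

\Claim{1}{For small $\Sigma$, the map $Z_0/H\to Z/G$ is a homeomorphism onto an open set which identifies the smooth functions. Points of $Z_0$ have the same stabilizers in $H$ and in $G$.}
Let $\q$ be a complement of $\h$ in $\kk$. Choose a smooth map $\rho(y,a)\in\Ga|_U$, for $(y,a)$ near $(x,0)$ in $U\times\q$, with
\[
\bt(\rho(y,a))=y,\qquad\rho(y,0)=1_y,\qquad\rho(x,a)=\exp a .
\]
Since $T_mM_U=T_m\Sigma\oplus\kk_M$, the map $\Psi(p,a)=p\cdot\rho(J(p),a)$ is a diffeomorphism from $\Sigma\times D$ onto a neighborhood of $m$ in $M_U$, for a small ball $D\subset\q$. For $a\in D$, the map $y\mapsto\bs(\rho(y,a))$ fixes $x$ and is injective on a neighborhood of $x$ independent of $a$. Hence $\Psi^{-1}(Z)=Z_0\times D$, and so $Z_0/H\to Z/G$ is open.

Next we show that, for small $\Sigma$, if $p$ and $p\cdot g$ lie in $Z_0$ then $g\in H$. Otherwise there are $p_i\in Z_0$ and $g_i\in G\setminus H$ with $p_i\cdot g_i\in Z_0$, such that $p_i$ and $p_i\cdot g_i$ tend to $m$. By properness we may assume that $g_i$ converges to an element of $H$. Then $g_i=h_i\exp a_i$ with $h_i\in H$ and $a_i\to0$ in $\q$. From $\Psi(p_i\cdot h_i,a_i)=\Psi(p_i\cdot g_i,0)$ we get $a_i=0$, a contradiction. This proves injectivity and the statement on stabilizers.

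A smooth function on $Z/G$ clearly restricts to a smooth function on $Z_0/H$. Conversely, take an $H$-invariant function on $Z_0$ with local smooth extensions to $W$. In the chart $\Psi$, the corresponding $G$-invariant function extends smoothly by making it independent of $n$ and $a$. Local bisections through elements of $G$ carry this extension to the other points of $Z_0\cdot G$. \done

\medskip
A closed subgroup of $H$ which is isomorphic to $H$ equals $H$. So near $m$ the set $Z_{(H)}$ is the submanifold $\Psi(W^H\times D)$, and the stratum through $[m]$ is $W^H$. The same remark, applied at the other points of $Z_0$, shows that orbit types for $H$ and for $G$ define the same germs of strata in $Z_0/H$.

\Claim{2}{The partition is a Whitney stratification.}
This is the standard argument for linear models; compare \cite[Section 6]{SL}. Let $W_1$ be an invariant complement to $W^H$ in $W$. For $v_0\in V^H$ and $\xi\in\h$ we have $\omega_V(v_0,v\cdot\xi)=-\omega_V(v_0\cdot\xi,v)=0$. So $\mu$ is invariant under translation by $W^H$.

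Choose generators of the algebra of invariant polynomials on $W$, consisting of linear coordinates on $W^H$ and of polynomials on $W_1$ vanishing at $0$. By Schwarz's theorem \cite{Sch}, every invariant smooth function is a smooth function of these generators. They therefore embed $\mu^{-1}(0)/H$, with its smooth functions, as a semialgebraic set $W^H\times Y\subset\RR^k$.

A representation of $H$ has finitely many orbit types, and these are semialgebraic. So the model has finitely many strata, each semialgebraic, and each invariant under dilations of $W$ and translations by $W^H$. They are submanifolds of $\RR^k$, because by Claim 1 each is a vector space in the chart centered at any one of its points. This proves local finiteness. If the closure of a stratum of the model contains the origin, then by translation it contains $W^H$. So the closure of one stratum of $Z/G$ meets any other stratum in an open and closed subset, which is the frontier condition.

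Whitney's theorem \cite[Section 9.7]{BCR} says that, for semialgebraic submanifolds $S_1,S_2$ with $S_1\subset\overline{S_2}\setminus S_2$, the set of points of $S_1$ where condition (b) fails has dimension less than $\dim S_1$. For $S_1=W^H\times\{0\}$ this set is translation invariant, hence empty. So (b) holds at $[m]$, which was an arbitrary point. \done

\Claim{3}{Statements (2) and (3) hold.}
The map $W^H\times G\to\tilde S$, $(w,g)\mapsto w\cdot g$, is a submersion onto the preimage of a neighborhood of $[m]$ in $S$. The form $J^*\alpha$ vanishes on $W^H$, as $J$ is constant there. By \eqref{cga} and \eqref{model}, in contact type $\tm$ pulls back to $f(g)\theta_W$, because $\tg|_G=0$. In l.c.s.\ type $d\tm$ pulls back to $f(g)\omega_V$, because $df$ and $d\tg$ vanish on $G$.

Suppose that $\eps=1$. Then $V^H$ is a symplectic subspace of $V$, and in contact type $W^H=\RR\oplus V^H$. The formula $F(w\cdot g)=f(g)$ defines a local $f$-multiplicative function. For any such function $F$, the forms in (2) descend to
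\[
-F^{-1}\theta_W,\qquad\text{respectively}\qquad(-F^{-1}\omega_V,\,-F^{-1}dF),
\]
on $W^H$. The former is a contact form. The latter is a l.c.s.\ structure, since $d(-F^{-1}\omega_V)=(-F^{-1}dF)\wedge(-F^{-1}\omega_V)$. The ratio of two choices of $F$ descends to $S$, and changes these structures conformally. If $G=G_+$, then positive local choices of $F$ can be patched with a partition of unity on $S$.

Suppose that $\eps\ne1$, and let $H_+=\ker\eps$. An element of $H\setminus H_+$ fixes $W^H$ pointwise and changes the sign of $\theta_W$. So $\theta_W$ and $d\theta_W$ pull back to zero on $W^H$. The same element acts on the symplectic space $V^{H_+}$ as an anti-symplectic involution, so its fixed space $V^H$ is Lagrangian. Thus $W^H=V^H$ is Legendrian, respectively Lagrangian, in $W^{H_+}$. By Claim 1 applied to $G_+$, the latter is the stratum of $Z/G_+$ through the class of $m$. \done
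\end{proof}

\subsection{Global reduction}

Now suppose that $\Ga$ is Hausdorff and acts properly on $M$, meaning that $(p,g)\mapsto(p,p\cdot g)$ is a proper map. Like the orbit space of any proper Lie groupoid, $M/\Ga$ is Whitney stratified. Its strata are the connected components of the sets of orbits with isomorphic stabilizers \cite{PPT,CM}. Theorem \ref{pw} applies to every $M_x=J^{-1}(x)/\Ga_x$, and $M/\Ga$ is the disjoint union of these spaces, with one $x$ in each orbit of $\Ga_0$. Let
\[
\cF=\{\phi\in C^\infty(M):\phi(p\cdot g)=f(g)\,\phi(p)\}.
\]

\begin{Thm}\label{global}
In this situation the following hold.
\begin{enumerate}
\item $\cF$ is closed under the Jacobi bracket. The local flows of the Hamiltonian vector fields $X_\phi$, $\phi\in\cF$, descend to $M/\Ga$, and their orbits are exactly the strata of the reduced spaces $M_x$.
\item If $f>0$, then $\cF$ contains a positive function $F$. The bracket $\{h,k\}_{-F}=-F^{-1}\{Fh,Fk\}$ of invariant functions induces a Jacobi structure on every stratum of $M/\Ga$. Its leaves are strata of the spaces $M_x$, with the structures of Theorem \ref{pw}.
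\end{enumerate}
\end{Thm}

\begin{proof}
Fix $m\in J^{-1}(x)$ and take $\Sigma$ from Theorem \ref{nf}, with $G=\Ga_x$.

\Claim{1}{For small $\Sigma$, if $p$ and $p\cdot g$ lie in $\Sigma$, then $g=\sigma(J(p),h)$ for some $h\in H$. Every compactly supported function $\phi$ on $\Sigma$ with $h^*\phi=\eps(h)\phi$ extends to an element of $\cF$.}
Let $\q$ be a complement of $\h$ in $A_x$. Choose $\rho(y,a)\in\bt^{-1}(y)$, for $(y,a)$ near $(x,0)$ in $U\times\q$, such that $\rho(y,0)=1_y$ and the $a$-derivative at $(x,0)$ is the inclusion of $\q$. Then $\Psi(p,a)=p\cdot\rho(J(p),a)$ is a chart of $M$ at $m$. By the inverse function theorem, every arrow near $H$ with target $y\in U$ has the form $\sigma(y,h)\rho(y\cdot h,a)$ with $a$ small. The argument with sequences in Claim 1 of Theorem \ref{pw} now gives the first assertion.

Hence $\phi(p\cdot g)=f(g)\phi(p)$ is well defined on the open set $\Sigma\cdot\Ga$. It is smooth, because $(p,g)\mapsto p\cdot g$ is a submersion for small $\Sigma$. By properness the saturation of a compact set is closed, so we can extend by zero. \done

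\Claim{2}{For $\phi\in\cF$, the flow of $X_\phi$ preserves $J$ and commutes with the action. Moreover $\cF$ is closed under the bracket.}
Differentiating the definition of $\cF$ gives $d\phi(a_M)=\eta(E_0)\phi$ for $a=(c,\eta)$. The choice $a=(1,0)$ shows that the Reeb field annihilates $\phi$, so
\begin{equation}\label{ham}
\tm(X_\phi)=\phi,\qquad \iota_{X_\phi}d\tm=-d\phi .
\end{equation}
Thus $d\tm(a_M,X_\phi)=\eta(E_0)\phi$. Comparing with \eqref{inf2}, we get $J_*X_\phi=0$.

Every arrow lies on a local Legendrian bisection \cite[Lemma 4.5]{ZZ}. By \eqref{cga}, the induced local diffeomorphism of $M$ multiplies $\tm$ and $\phi$ by the same function, so it preserves $X_\phi$. This gives the commutation. Since $\{\phi,\phi'\}=\tm([X_\phi,X_{\phi'}])$, it also gives $\{\phi,\phi'\}\in\cF$. \done

\medskip
In particular the flows preserve stabilizers. So they preserve each stratum of $M_x$ and each stratum of $M/\Ga$. Let $w$ be the $W$-component of $X_\phi(m)\in K=\g_M\oplus W$. By \eqref{ham} and \eqref{inf2}, it is determined by
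\begin{equation}\label{proj}
\omega_V(w,v)=-d\phi(v)\ \text{ for }v\in V,\qquad \theta_W(w)=\phi(m)\ \text{ in contact type}.
\end{equation}
Take any $(z_0,v_0)\in W^H$, with $z_0=0$ in l.c.s.\ type. The function $z_0-\omega_V(v_0,v)$ on $\Sigma$ transforms by $\eps$. After multiplication by an invariant cutoff function, it extends by Claim 1 to some $\phi\in\cF$, and \eqref{proj} gives $w=(z_0,v_0)$. So the fields $X_\phi$ span the tangent spaces to the strata of $M_x$. These strata are connected, and (1) follows.

If $f>0$, then Claim 1 and a partition of unity on $M/\Ga$ produce a positive $F\in\cF$. Multiplication by $-F$ identifies invariant functions with $\cF$, and
\[
\{h,k\}_{-F}=X_{-Fh}(k)-k\,X_{-F}(h).
\]
The vector fields here are tangent to the strata of $M/\Ga$. So the restriction of the bracket to a stratum depends only on the restrictions of $h$ and $k$, and it is a Jacobi bracket. Its leaves are given by (1). Finally, \eqref{proj} with $\phi=-Fh$ says that $w$ is the Hamiltonian vector of $h$ for $-F^{-1}\theta_W$, respectively for $(-F^{-1}\omega_V,-F^{-1}dF)$, on $W^H$. So the structures on the leaves are those of Theorem \ref{pw}.
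\end{proof}

\begin{remark}
Consider two proper actions of $\Ga$, and two points over $x$ with the same stabilizer $H$ and isomorphic $(V,\omega_V)$. Theorem \ref{nf} identifies the two slices. By Claim 1 above and \eqref{cga}, this identification extends to a $\Ga$-equivariant diffeomorphism between invariant neighborhoods of the two orbits, which preserves the moment maps and the contact forms.
\end{remark}

\section{Relation with other reductions}

\subsection{Willett's reduction}

Let a Lie group $G$ act on $(M,\tm)$ preserving $\tm$, with moment map $\phi:M\to\operatorname{Lie}(G)^*$, and let $\xi\neq0$ be a covector. Denote by $G_\xi$ the coadjoint stabilizer of $\xi$, by $\g_\xi$ its Lie algebra, and by $G_{[\xi]}$ the stabilizer of the ray $\RR^+\xi$. Let $K_\xi$ be the connected subgroup with Lie algebra $\g_\xi\cap\ker\xi$. Willett's reduced space is $\phi^{-1}(\RR^+\xi)/K_\xi$.

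\begin{Cor}\label{willett}
Put $Z=\phi^{-1}(\RR^+\xi)$.
\begin{enumerate}
\item If $K_\xi$ acts properly on $Z$, then $Z/K_\xi$ is Whitney stratified by orbit types. The strata are contact if $\xi|_{\g_\xi}\ne0$, and symplectic otherwise.
\item If $G_{[\xi]}$ acts properly on $Z$, for instance if $G$ acts properly on $M$, then $Z/G_{[\xi]}$ is Whitney stratified by orbit types. The strata are conformal l.c.s.\ if $\xi|_{\g_\xi}\ne0$, and contact otherwise.
\end{enumerate}
\end{Cor}

\begin{proof}
Choose a Euclidean norm on $\operatorname{Lie}(G)^*$. By \cite[Example 2.3 and Proposition 5.1]{ZZ}, the cosphere groupoid $S^*G$ acts on $(\{\phi\ne0\},\tm/\|\phi\|)$ with moment map $[\phi]$. Its isotropy group at $[\xi]$ is $G_{[\xi]}$. There $f(g)=\|\xi\|/\|Ad_g^*\xi\|>0$, and $\tg$ is $\xi/\|\xi\|$ on the Lie algebra. Hence $\g^0=\g_\xi\cap\ker\xi$, so $K_\xi$ is admissible. The leaf is l.c.s.\ exactly when $\xi|_{\g_\xi}\ne0$. Now apply Theorem \ref{pw}. For $K_\xi$ we have $f=1$, so we can take $F$ constant.
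\end{proof}

Part (1) is \cite[Theorem 2]{W} without the assumption that $\xi$ has a convex slice invariant under dilations.

\subsection{Symplectic groupoids}

Let a symplectic groupoid $(\Ga,\Omega)$ act on a symplectic manifold $(M,\omega)$ with moment map $J$, so that $\Phi^*\omega=pr_M^*\omega+pr_\Ga^*\Omega$ \cite{MW}. The next theorem does not require the properness of $\Ga$ assumed in \cite{Mol}.

\begin{Thm}\label{sympl}
Let $m\in J^{-1}(x)$ have compact stabilizer $H$, and let $V$ be the symplectic representation $\ker J_*/\g_M$. Then there are $U$, $\sigma$, $N$ and a slice $\Sigma\subset N\oplus V$ as in Theorem \ref{nf}, with
\[
J(n,v)=(n,\mu(v)),\qquad \omega|_\Sigma=\omega_V-J^*\beta .
\]
Here $\beta$ is a closed two-form on $U$ depending only on $\Ga$ and $H$. If $\Ga_x$ acts properly on $J^{-1}(x)$, then $J^{-1}(x)/\Ga_x$ is a Whitney stratified space with symplectic strata, locally isomorphic to the spaces $\mu^{-1}(0)/H$.
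\end{Thm}

\begin{proof}
Now $A_y=T_y^*\Ga_0$, with $\omega(a_M,Y)=-a(J_*Y)$, and $\g$ is the annihilator of $T_x\cO$. It follows as in Lemma \ref{linalg} that $\h$ is the annihilator of $J_*(T_mM)$, and that the kernel of $\omega|_K$ is $Q:=\g_M$.

Take $\sigma$ from Theorem \ref{lin}. The $H$-average of $\omega$ on $M_U$ is
\[
\bar\omega=\omega+J^*\beta,\qquad \beta=\int_H\sigma(\,\cdot\,,h)^*\Omega\,dh .
\]
For $\xi\in\h$ we have $\iota_{\xi_M}\bar\omega=-J^*\eta_\xi$, where
\[
\eta_\xi(y)=\Big(\frac{d}{dt}\Big|_0\sigma(y,\exp t\xi)\Big)\Big|_{T_yU}-\iota_{\xi_U}\beta .
\]
This one-form on $U$ is independent of $M$, and $\eta_\xi(x)=\xi|_{T_xU}$. Taking $M=\Ga$ shows that $\eta_\xi$ is closed and depends equivariantly on $\xi$. The primitives vanishing at $x$ thus define a map $\nu:U\to\h^*$ with the properties in Claim 2 of Theorem \ref{nf}.

As in Claim 3 of that proof, the orthogonal of $Q$ is $K$ and $\bar\omega$ is symplectic at $m$. In an equivariant Darboux chart take $\Sigma\subset Q'\oplus V'$ as in Claim 4. Then $\bar\omega|_\Sigma=\omega_V$. The maps $\nu\circ J$ and $\mu$ agree on $\Sigma$, since they have the same differential and vanish at $m$. This gives the normal form. The proof of Theorem \ref{pw} now applies with $f=1$, and with $\omega$ in place of $d\tm$; here $\Omega$ pulls back to zero on $\Ga_x$, by left invariance and the formula for $\omega(a_M,\cdot)$ with $M=\Ga$.
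\end{proof}

\section{Examples}

In both examples $M=\RR^{2n+1}$, with coordinates $(q,p,z)$ and contact form $\tm=dz+\sum p_i\,dq_i$.

\begin{ep}\label{cantor} [Properness cannot be dropped]
Let $C\subset\RR^n$ be any closed set, and choose a smooth function $\psi\ge0$ on $\RR^n$ with zero set $C$. Let $\Ga=\RR\times\RR^2$ be the trivial bundle of groups $\RR^2$ over $\Ga_0=\RR$. In coordinates $(\xi,t,r)$, put $\tg=\xi\,dt+dr$ and $f=1$. Then
\[
J(q,p,z)=\psi(q),\qquad (q,p,z)\cdot(\xi,t,r)=\big(q,\ p-t\,d\psi(q),\ z+t\psi(q)+r\big)
\]
defines a contact groupoid action. Since $d\psi=0$ on $C$, the parameter $t$ acts trivially on $J^{-1}(0)$, and the reduced space at $0$ is $C\times\RR^n$.

All orbits in $J^{-1}(0)$ are closed, all stabilizers there are isomorphic to $\RR$, and the quotient is Hausdorff. Yet if $C$ is a Cantor set, the quotient has no locally finite partition into connected manifolds. So neither the properness in Theorem \ref{pw} nor the compactness of the stabilizer in Theorem \ref{nf} can be omitted. The admissible subgroup $\{r=0\}$, with quotient $C\times\RR^{n+1}$, shows the same in contact type.
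\end{ep}

\begin{ep}\label{legendrian} [Legendrian and Lagrangian strata]
Let $\Ga=\RR\times\{\pm1\}$ be the group with product $(r,\delta)(r',\delta')=(\delta'r+r',\delta\delta')$. It is a contact groupoid over a point, with $\tg=dr$ and $f=\delta$. The formula
\[
(q,p,z)\cdot(r,\delta)=(q,\ \delta p,\ \delta z+r)
\]
defines a proper contact groupoid action. The reduced space is the quotient of $\RR^{2n}$ by $p\mapsto-p$, and its singular stratum is the Lagrangian $\{p=0\}$. For odd $n$ this stratum carries no l.c.s.\ structure at all, although the leaf of $\Ga_0$ is l.c.s. For the admissible subgroup $\{r=0\}$, the singular stratum is the Legendrian $\{p=0,\ z=0\}$. So part (3) of Theorem \ref{pw} cannot be avoided.
\end{ep}

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

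\bibitem{BL} L. Bates and E. Lerman, \emph{Proper group actions and symplectic stratified spaces}, Pacific J. Math. 181 (1997), 201--229.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bo} S. Bochner, \emph{Compact groups of differentiable transformations}, Ann. of Math. 46 (1945), 372--381.

\bibitem{BM} S. Bochner and D. Montgomery, \emph{Groups of differentiable and real or complex analytic transformations}, Ann. of Math. 46 (1945), 685--694.

\bibitem{CM} M. Crainic and J. N. Mestre, \emph{Orbispaces as differentiable stratified spaces}, Lett. Math. Phys. 108 (2018), 805--859.

\bibitem{CS} M. Crainic and I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 723--746.

\bibitem{GG} K. Grabowska and J. Grabowski, \emph{Reductions: precontact versus presymplectic}, arXiv:2211.16792.

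\bibitem{GS} V. Guillemin and S. Sternberg, \emph{A normal form for the moment map}, in: Differential geometric methods in mathematical physics, Reidel, 1984, 161--175.

\bibitem{LW} E. Lerman and C. Willett, \emph{The topological structure of contact and symplectic quotients}, Internat. Math. Res. Notices (2001), 33--52.

\bibitem{Ma} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 227--251.

\bibitem{MW} K. Mikami and A. Weinstein, \emph{Moments and reduction for symplectic groupoids}, Publ. Res. Inst. Math. Sci. 24 (1988), 121--140.

\bibitem{Mol} M. Mol, \emph{Stratification of the transverse momentum map}, arXiv:2109.13874.

\bibitem{MZ} P. Monnier and N. T. Zung, \emph{Levi decomposition for smooth Poisson structures}, J. Differential Geom. 68 (2004), 347--395.

\bibitem{Pf} M. Pflaum, \emph{Analytic and geometric study of stratified spaces}, Lecture Notes in Math. 1768, Springer, 2001.

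\bibitem{PPT} M. Pflaum, H. Posthuma and X. Tang, \emph{Geometry of orbit spaces of proper Lie groupoids}, J. Reine Angew. Math. 694 (2014), 49--84.

\bibitem{Sch} G. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975), 63--68.

\bibitem{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.

\bibitem{W} C. Willett, \emph{Contact reduction}, Trans. Amer. Math. Soc. 354 (2002), 4245--4260; arXiv:math/0104080.

\bibitem{ZZ} M. Zambon and C. Zhu, \emph{Contact reduction and groupoid actions}, Trans. Amer. Math. Soc. 358 (2006), 1365--1401; arXiv:math/0405047.

\bibitem{Zu} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 841--869; arXiv:math/0407208.

\end{thebibliography}

\end{document}
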